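\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Br}{\mathrm{Br}_{29}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Graded simple Lie algebras in characteristic 3]{Graded simple Lie algebras, inner ideals, and extremal elements in characteristic 3}
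\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $3$ that have no non-zero sandwiches and admit a non-trivial $\ZZ$-grading or, more generally, infinitely many automorphisms. They are the algebras of Chevalley type, certain explicit $10$-dimensional deformations of $\mathfrak{sp}_4$, and Brown's $29$-dimensional algebra. All of them are $5$-graded. The key step is to show that every non-zero abelian inner ideal contains an extremal element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $\ZZ$-graded Lie algebra $\LL=\bigoplus\LL_i$ is $5$-graded if its non-zero components have degrees between $-2$ and $2$. The grading is non-trivial if $\LL\ne\LL_0$. A.~Stavrova \cite{St} proved that in characteristic $\ne2,3$ a central simple Lie algebra with a non-trivial $5$-grading is of Chevalley type. Her proof uses the classification of simple Lie algebras in characteristic $p>3$.

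In characteristic $3$ no such classification is known, and the statement is false. For example, the Witt algebras $W(n;\underline 1)$ are $5$-graded by the degree in one variable. The standard way to exclude such examples is to require that $\LL$ be \emph{non-degenerate}, that is, that $(\ad x)^2\neq0$ for all $x\ne0$. For $p>3$, A.~Premet \cite{Pr1,Pr2} proved A.~Kostrikin's conjecture that the non-degenerate simple Lie algebras are exactly those of Chevalley type. This theorem is one of the foundations of the classification.

For $p=3$ there are other non-degenerate simple algebras. They include Kostrikin's $10$-dimensional algebras $L(\varepsilon)$, $\varepsilon\in k^\times$ \cite{Ko}, a further deformation $L^\sharp$ of $L(1)=\mathfrak{sp}_4$ (cf.\ \cite{Ru,KK}), and G.~Brown's $29$-dimensional algebra $\Br$ \cite{Br82}. They are defined in \S\ref{s:prel} and Construction~\ref{c:sharp}. We prove that there are no other graded examples, whatever the length of the grading.

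\begin{theorem}\label{t:main}
Let $\LL$ be a finite-dimensional non-degenerate simple Lie algebra over an algebraically closed field of characteristic $3$. The following conditions are equivalent.
\begin{enumerate}
\item $\LL$ is of Chevalley type, or is isomorphic to some $L(\varepsilon)$, to $L^\sharp$, or to $\Br$.
\item $\LL$ admits a non-trivial $5$-grading.
\item $\LL$ admits a non-trivial $\ZZ$-grading.
\item The group $\Aut(\LL)$ is infinite.
\item $\LL$ has a non-zero abelian inner ideal.
\item $\LL$ has an extremal element.
\end{enumerate}
Moreover, all algebras listed in {\rm(1)} are simple and non-degenerate.
\end{theorem}

The substance of the theorem lies in two implications. The implication $(5)\Rightarrow(6)$ holds for every finite-dimensional Lie algebra and is Theorem~\ref{t:inner}. The implication $(6)\Rightarrow(1)$ is proved in \S\S\ref{s:ext}--\ref{s:class}. The only classification we use is Brown's classification of simple symplectic triple systems, stated as Theorem~\ref{t:brown}.

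For $p>3$ the route from inner ideals to extremal elements and then to Chevalley algebras is well established; see \cite{Ben,Pr2,CIR}. Both steps break down for $p=3$. First, the pair attached to an abelian inner ideal satisfies only the linear Jordan identities, so the structure theory of Jordan pairs does not apply. We replace it by an intersection-theoretic argument. Second, an extremal element gives only a filtration, and we have to determine the corresponding filtered deformations.

The closest earlier results covering characteristic $3$ make additional structural assumptions. Those of \cite{BKK} concern gradings of depth one with a classical reductive zero component, those of \cite{Sk} concern toral rank one, and those of \cite{CI,CM} concern algebras generated by extremal elements. Brown's theorem itself covers the case where two extremal elements generate $\mathfrak{sl}_2$.

We record two consequences. The first applies to all graded simple Lie algebras in characteristic $3$.

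\begin{corollary}\label{c:dich}
Let $\LL$ be a finite-dimensional central simple Lie algebra with a non-trivial $\ZZ$-grading over a field $F$ of characteristic $3$. Then either $\LL\otimes_F\bar F$ is listed in Theorem~{\rm\ref{t:main}(1)}, or its sandwiches span a non-zero nilpotent subalgebra that is invariant under all automorphisms.
\end{corollary}

By a \emph{linear Jordan pair} we mean the pair $(\LL_1,\LL_{-1})$ of a $3$-graded Lie algebra, with the product $\{x,y,z\}=[[x,y],z]$.

\begin{corollary}\label{c:jordan}
Let $(V^+,V^-)$ be a finite-dimensional simple linear Jordan pair over an algebraically closed field of characteristic $3$. Assume that $\{x,V^{\mp},x\}\ne0$ for all $0\ne x\in V^\pm$. Then the pair comes from a $3$-grading on an algebra listed in Theorem~{\rm\ref{t:main}(1)}.
\end{corollary}

We do not prove that the conditions of Theorem~\ref{t:main} always hold. Premet and H.~Strade conjecture that every finite-dimensional simple Lie algebra over an algebraically closed field has an infinite automorphism group \cite{PS}. This is clear for degenerate algebras. Hence Theorem~\ref{t:main} shows that, for $p=3$, their conjecture is equivalent to the assertion that (1) lists all non-degenerate simple Lie algebras.

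From now on $k$ is an algebraically closed field of characteristic $3$, and all algebras are finite-dimensional over $k$.

\section{Preliminaries on extremal elements and triple systems}\label{s:prel}

A simple Lie algebra is \emph{of Chevalley type} if it is the quotient by the center of the Lie algebra of a simply connected simple algebraic group of type other than $G_2$. The composition factors of the algebra of type $G_2$ are isomorphic to $\mathfrak{psl}_3$, so nothing is lost by excluding it.

\begin{definition}
An \emph{abelian inner ideal} of $\LL$ is a subspace $I$ with $[I,I]=0$ and $[I,[I,\LL]]\subseteq I$. An element $x\ne0$ is \emph{extremal} if $(\ad x)^2z=f_x(z)x$ for a linear form $f_x$ and all $z\in\LL$. An element $x$ is a \emph{sandwich} if $(\ad x)^2=0$.
\end{definition}

The following facts are standard \cite{CSUW}.

\begin{lemma}\label{l:ext}
Let $x$ be extremal, and put $X=\ad x$ and $f=f_x$. Then
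\begin{equation}\label{e:premet}
2[Xa,Xb]=f([a,b])x-f(a)Xb+f(b)Xa\qquad(a,b\in\LL),
\end{equation}
and $\exp(sX)=1+sX+\frac12s^2X^2$ is an automorphism for all $s\in k$. If $y$ is also extremal, then $f_x(y)=f_y(x)$.
\end{lemma}

\begin{proof}
Expanding $X^2[a,b]$ gives \eqref{e:premet}. The second claim follows from $X^3=0$, $[Xa,X^2b]+[X^2a,Xb]=0$ and $[X^2a,X^2b]=0$. The last one follows from $[y,[x,[x,y]]]=[x,[y,[x,y]]]$.
\end{proof}

\begin{lemma}\label{l:aut}
If $\Aut(\LL)$ is infinite, then $\LL$ has a non-zero abelian inner ideal.
\end{lemma}

\begin{proof}
The affine algebraic group $\Aut(\LL)$ contains a closed curve. A point at infinity of this curve gives an automorphism $g$ of $\LL\otimes k((s))$ that does not preserve $\Lambda=\LL\otimes k[[s]]$. Let $n\geq1$ be minimal such that $s^ng\Lambda$ and $s^ng^{-1}\Lambda$ lie in $\Lambda$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that the image $I$ of $s^ng\Lambda$ in $\Lambda/s\Lambda=\LL$ is non-zero.

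The lattice $\Lambda'=g\Lambda$ is a Lie subring containing $s^n\Lambda$. Hence
\[
[s^n\Lambda',s^n\Lambda']\subseteq s^{2n}\Lambda'\subseteq s\Lambda,\qquad
[s^n\Lambda',[s^n\Lambda',\Lambda]]\subseteq s^n\Lambda'.
\]
So $I$ is an abelian inner ideal.
\end{proof}

\begin{definition}
A \emph{symplectic triple system} is a vector space $T$ with a non-zero alternating form $\ip{\ ,\ }$ and a symmetric bilinear map $d\colon T\times T\to\End(T)$ satisfying the following conditions. Each $a\in d(T,T)$ is skew for the form and satisfies $[a,d(u,v)]=d(au,v)+d(u,av)$, and
\begin{equation}\label{e:sts}
d(u,w)v-d(v,w)u=\ip{u,v}w+\ip{v,w}u+\ip{w,u}v .
\end{equation}
\end{definition}

Here $d(T,T)$ denotes the linear span. This is the definition of \cite[\S2]{El06}, with the sign of the form reversed.

\begin{construction}\label{c:gT}\cite[\S2]{El06}
Let $T^-=\{v^-\mid v\in T\}$ be a copy of $T$. Then
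\[
\g(T)=ky\oplus T^-\oplus\bigl(kh\oplus d(T,T)\bigr)\oplus T\oplus kx
\]
is a $5$-graded Lie algebra with subalgebra $d(T,T)$. For $u,v\in T$ and $a\in d(T,T)$ its brackets are
\begin{equation}\label{e:basic}
\begin{gathered}
{}[h,x]=2x,\quad [x,y]=h,\quad [h,v]=v,\quad [y,v]=v^-,\quad [x,v^-]=v,\\
[x,v]=[x,a]=[h,a]=0,\quad [a,v]=av,\\
[u,v]=\ip{u,v}x,\quad [u,v^-]=\ip{u,v}h+d(u,v),
\end{gathered}
\end{equation}
together with $[h,y]=-2y$, $[h,v^-]=-v^-$, $[a,y]=[y,v^-]=0$, $[a,v^-]=(av)^-$ and $[u^-,v^-]=-\ip{u,v}y$. The algebra $\g(T)$ is simple if the form is non-degenerate.
\end{construction}

If $\dim T=2$, the formula $d(v,v)w=\varepsilon\ip{v,w}v$ defines a symplectic triple system for every $\varepsilon\in k$. For $\varepsilon=0$ one gets $\g(T)=\mathfrak{psl}_3$. For $\varepsilon\ne0$ we put $L(\varepsilon)=\g(T)$. Up to the normalization of the parameter, these are Kostrikin's algebras.

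Brown's algebra is a $\ZZ/2$-graded algebra $\Br=\mathfrak{so}_7\oplus S$, where $S$ is the $8$-dimensional spin module and the bracket is $\mathrm{Spin}_7$-invariant \cite{El07}.

\begin{theorem}[{Brown \cite{Br84}; see \cite[\S2]{El06}}]\label{t:brown}
Let $T$ be a symplectic triple system over $k$ with a non-degenerate form and $\dim T>2$. Then $\g(T)$ is graded-isomorphic either to a simple Lie algebra of Chevalley type, graded by the coroot of the highest root, or to $\Br$, graded by the coroot of the highest root of $\mathfrak{so}_7$.
\end{theorem}

The second case corresponds to the single exceptional system of dimension $8$ in Brown's list.

\section{Abelian inner ideals}\label{s:inner}

This section proves the implication $(5)\Rightarrow(6)$ in the following form.

\begin{theorem}\label{t:inner}
Every non-zero abelian inner ideal of a Lie algebra $\LL$ over $k$ contains an extremal element.
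\end{theorem}

Let $P$ be a minimal non-zero abelian inner ideal. We must show that $\dim P=1$. Assume for the rest of the section that $n=\dim P\ge2$.

We use the subquotient of $P$, as in \cite{FGGN}. Put
\[
E=\{z\in\LL\mid[P,[P,z]]=0\},\qquad V=\LL/E,\qquad m=\dim V.
\]
The space $[P,\LL]$ lies in $E$ and normalizes $P$, hence also $E$. Let $\dd$ be its image in $\End(P)\times\End(V)$, and let $D(x,z)\in\dd$ be the image of $[x,z]$. The Jacobi identity shows that $D(x,z)$ depends only on the class of $z$ in $V$. It also gives, for $x,v\in P$, $y,w\in V$ and $a\in\dd$,
\begin{gather*}
D(x,y)v=D(v,y)x,\qquad D(x,y)w=D(x,w)y,\\
[a,D(x,y)]=D(ax,y)+D(x,ay).
\end{gather*}
Put $Q_xy=D(x,y)x$ and $Q_yx=-D(x,y)y$. Taking $a=D(x,y)$ and then linearizing in $y$, we obtain
\begin{gather}
D(Q_xy,y)=D(x,Q_yx),\label{e:jp}\\
D(Q_xw,y)+D(Q_xy,w)=D\bigl(x,D(x,y)w\bigr).\label{e:jplin}
\end{gather}
In the second formula we used $-2=1$. Since $P$ is minimal,
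\begin{equation}\label{e:star}
Q_xV\not\subseteq kx\qquad\text{for all }0\ne x\in P.
\end{equation}

\begin{lemma}\label{l:nonsing}
If $x\in P$ and $y\in V$ are non-zero, then $D(x,y)\ne0$. Moreover, $m\ge2$.
\end{lemma}

\begin{proof}
Fix $y\neq0$ and let $C=\{x\in P\mid D(x,y)=0\}$. By \eqref{e:jplin}, $Q_xV\subseteq C$ for $x\in C$. Thus $C$ is an abelian inner ideal. It differs from $P$ by the definition of $V$, so $C=0$.

By \eqref{e:star}, $m\ne0$. If $V=ky$, then \eqref{e:jp} and the injectivity of $D(\cdot,y)$ give $Q_xy\in kx$, contrary to \eqref{e:star}.
\end{proof}

Put $K_x=\ker Q_x\subseteq V$ and $K_y=\ker Q_y\subseteq P$. By \eqref{e:jp} and Lemma~\ref{l:nonsing}, $y\in K_x$ if and only if $x\in K_y$. For such non-zero $x$ and $y$, formula \eqref{e:jplin} gives
\begin{equation}\label{e:ker}
D(Q_xw,y)=D\bigl(x,D(x,y)w\bigr),\qquad\text{whence}\qquad \ker D(x,y)|_V=K_x .
\end{equation}

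\begin{lemma}\label{l:K}
One has $\dim K_x\le1$ and $\dim K_y\le1$ for all non-zero $x\in P$ and $y\in V$.
\end{lemma}

\begin{proof}
Suppose that $K=K_x$ has dimension at least $2$. By \eqref{e:star}, $K\neq V$. The operators $u_y=D(x,y)$, $y\in K$, kill $x$ and $K$, so they commute. For $y\ne0$ the kernel of $u_y$ on $V$ is exactly $K$.

A common eigenvector in $V$ with a non-zero weight $\lambda\in K^*$ would lie outside $K$ and be killed by $u_y$ for $0\ne y\in\ker\lambda$. Hence all $u_y$ are nilpotent on $V$. Choose $w_0\notin K$ with $u_yw_0\in K$ for all $y\in K$. The endomorphism $\varphi(y)=u_yw_0$ of $K$ is injective.

We claim that $V=K+kw_0$. Otherwise there are $w_1\notin K+kw_0$ and $\lambda\in K^*$ with $u_yw_1\in\lambda(y)w_0+K$. Commutativity gives $\lambda(y)\varphi(y')=\lambda(y')\varphi(y)$. Since $\dim K\ge2$, this forces $\lambda=0$. Then $\psi(y)=u_yw_1$ is an endomorphism of $K$, and $\psi-c\varphi$ is singular for some $c\in k$. So some $u_y$ with $y\ne0$ kills $w_1-cw_0\notin K$, which is impossible. This proves the claim.

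Now choose $y\ne0$ with $\varphi(y)=cy$. By \eqref{e:ker}, $D(Q_xw_0-cx,y)=0$. Therefore $Q_xV\subseteq kx$, contrary to \eqref{e:star}. Thus $\dim K_x\le1$.

Suppose next that $\dim K_y\ge2$. The operators $D(x,y)$, $x\in K_y$, kill $y$. Linearizing $Q_xy=0$ shows that they kill $K_y$ as well, so they commute. For $x\ne0$ their kernel on $V$ is $K_x=ky$. As above, they are nilpotent on $V$. Since $m\geq2$, there is $w\notin ky$ with $D(x,y)w\in ky$ for all $x\in K_y$. Then $D(x,y)w=0$ for some $x\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:sigma}
One has $n=m\ge3$, and there is a linear bijection $\sigma\colon P\to V$ with $K_x=k\,\sigma x$ for all $x\ne0$.
\end{lemma}

\begin{proof}
On $\PP(P)\times\PP(V)$ consider the sections $Q_xy$ of $P\otimes\OO(2,1)$ and $Q_yx$ of $V\otimes\OO(1,2)$. By Lemma~\ref{l:nonsing}, the maps $D(\cdot,y)$ and $D(x,\cdot)$ embed these bundles as subbundles of $\dd\otimes\OO(2,2)$. By \eqref{e:jp}, the two sections have the same image there. Hence they have the same zero \emph{scheme} $\Gamma$.

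Since $\OO(2,1)$ is ample and $m\ge2$, the scheme $\Gamma$ is non-empty. Each of its components has dimension at least $\max(n,m)-2$. The scheme-theoretic fibers of its two projections are the linear spaces $\PP(K_x)$ and $\PP(K_y)$. By Lemma~\ref{l:K} these are empty or reduced points, so both projections are closed immersions. In particular, $\dim\Gamma\le\min(n,m)-1$ and $|n-m|\le1$. Let $\xi,\eta$ be the hyperplane classes of the two factors.

If $m=n+1$, then $\Gamma\cong\PP^{n-1}$ has the expected codimension $n$, and its class is $(2\xi+\eta)^n$. So $\Gamma$ embeds in $\PP(V)=\PP^n$ as a hypersurface of degree $n2^{n-1}\ge n+1$. The canonical class of such a hypersurface is effective, which is absurd. The case $n=m+1$ is symmetric. Thus $n=m$.

Suppose that $n=2$. Take $(x,y)\in\Gamma$ and put $u=D(x,y)$. If $u$ is nilpotent on $V$, then $uw=y$ for some $w\notin ky$. By \eqref{e:ker}, $Q_xw=x$, contrary to \eqref{e:star}. Otherwise $uw=\lambda w$ with $w\neq0$ and $\lambda\ne0$. Then $b=Q_xw$ is an eigenvector of $u$ with eigenvalue $\lambda$, and $P=kx\oplus kb$. We have $uQ_by=2\lambda Q_by$ and $2\lambda\notin\{0,\lambda\}$, so $Q_by=0$. Hence $K_y=P$, contrary to Lemma~\ref{l:K}. Thus $n\ge3$.

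If $\dim\Gamma=n-2$, both sections are regular, and $(2\xi+\eta)^n=(\xi+2\eta)^n$. Comparing the coefficients of $\xi^{n-1}\eta$ gives $n=2$. Therefore $\dim\Gamma=n-1$. Both projections are then isomorphisms, and $\Gamma$ is the graph of a projective linear map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inner}]
For $x,v\in P$ put $\delta(x,v)=D(x,\sigma v)$ and $u_x=\delta(x,x)$. Linearizing $Q_x\sigma x=0$ gives $Q_x\sigma v=u_xv$. Applying $a\in\dd$ to the same identity gives $Q_x(a\sigma x)=u_x(ax)$. Hence $a\sigma x-\sigma ax\in K_x=k\,\sigma x$ for all $x$, and so $a\sigma-\sigma a$ is a scalar multiple of $\sigma$.

For $a=u_x$ the scalar is zero, because $u_x$ kills $x$ and $\sigma x$. Thus $u_x$ commutes with $\sigma$. Now \eqref{e:ker} gives, for $x\neq0$,
\begin{equation}\label{e:u}
\ker u_x|_P=kx,\qquad \delta(u_xv,x)=\delta(x,u_xv).
\end{equation}

We claim that $\delta$ is symmetric. By \eqref{e:u}, the operators $u_x$ define an exact sequence of vector bundles on $\PP(P)$,
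\[
0\to\OO(-1)\to P\otimes\OO\to P\otimes\OO(2)\to\OO(2n-1)\to0 .
\]
If $\delta$ is not symmetric, then $\omega(x,v)=\ell(\delta(x,v)-\delta(v,x))$ is a non-zero bilinear form for some $\ell\in\dd^*$. It defines a non-zero map $P\otimes\OO(2)\to\OO(3)$. By \eqref{e:u}, this map factors through $\OO(2n-1)$. That is impossible for $n\ge3$.

It follows that $\dd$ is spanned by the $u_x$ and commutes with $\sigma$. In particular, $[a,u_x]=2\delta(ax,x)$ for $a\in\dd$.

The characteristic polynomial of $u_x|_P$ has constant term zero. Its next two coefficients are forms in $x$ of positive degree. Since $n\ge3$, they have a common zero $x\ne0$. Put $u=u_x$. Its kernel is $kx$, so there are linearly independent $e_0=x,e_1,e_2\in P$ with $ue_1=e_0$ and $ue_2=e_1$. We observe that
\begin{equation}\label{e:obs}
a\in\dd,\quad [u,[u,a]]=0\quad\Longrightarrow\quad[u,a]\in ku .
\end{equation}
Indeed, $a'=[u,a]$ satisfies $\delta(a'x,x)=0$, so $u(ax)=a'x=0$. Hence $ax\in kx$ and $[a,u]=2\delta(ax,x)\in ku$.

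Write $\delta_{ij}=\delta(e_i,e_j)$, so that $u=\delta_{00}$. We have $[u,\delta_{12}]=\delta_{02}+\delta_{11}$ and $[u,\delta_{02}+\delta_{11}]=3\delta_{01}=0$. By \eqref{e:obs},
\[
\delta_{02}+\delta_{11}=c\,\delta_{00}\qquad\text{for some }c\in k.
\]
Next, $[u,\delta_{22}+c\delta_{02}]=2\delta_{12}+c\delta_{01}$ and $[u,2\delta_{12}+c\delta_{01}]=3cu=0$. By \eqref{e:obs} again,
\[
2\delta_{12}+c\,\delta_{01}=c'\delta_{00}\qquad\text{for some }c'\in k.
\]
Thus the kernel of $\delta$ on the symmetric square of $ke_0+ke_1+ke_2$ contains a pencil of ternary quadratic forms. Some non-zero member of the pencil is singular, hence a product $vv'$ of two linear forms. Then $D(v,\sigma v')=0$, contrary to Lemma~\ref{l:nonsing}. This contradiction shows that $\dim P=1$.
\end{proof}

\section{Simple Lie algebras with an extremal element}\label{s:ext}

In this section $\LL$ is a non-degenerate simple Lie algebra and $x\in\LL$ is extremal. Put $X=\ad x$ and $f=f_x\ne0$. We call $y\in\LL$ \emph{admissible} if $f(y)=-2$ and $y$ lies in the generalized $(-2)$-eigenspace of $\ad[x,y]$.

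If $y$ is itself extremal, the decomposition below is the well-known $5$-grading of \cite{CI}. In general it is deformed by three terms $t,\alpha,\beta$.

\begin{lemma}\label{l:table}
Admissible elements exist. Let $y$ be one, and put $h=[x,y]$. There is a decomposition
\[
\LL=ky\oplus T^-\oplus(kh\oplus\cc)\oplus T\oplus kx ,
\]
where $\cc$ is a subalgebra normalizing $T$ and $v\mapsto v^-=[y,v]$ is a bijection $T\to T^-$. The relations \eqref{e:basic} hold for $a\in\cc$ and $u,v\in T$, with a $\cc$-invariant alternating form and a $\cc$-equivariant symmetric map $d\colon T\times T\to\cc$ satisfying \eqref{e:sts}. The remaining brackets are
\begin{equation}\label{e:def}
\begin{gathered}
{}[h,y]=-2y+t,\qquad [h,v^-]=-v^-+\ip{t,v}x,\\
[a,y]=\beta(a),\qquad [a,v^-]=(av)^-+\ip{\beta(a),v}x,\\
[y,v^-]=\alpha(v)+\ip{t,v}h,\\
[u^-,v^-]=-\ip{u,v}(y+t)-\beta(d(u,v))+\alpha(v)u+\ip{t,v}u .
\end{gathered}
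\end{equation}
Here $t\in T$ satisfies $\cc t=0$, the map $\beta\colon\cc\to T$ is a $1$-cocycle, and $\alpha\colon T\to\cc$ is a linear map such that
\begin{gather}
\beta(d(v,v))=\alpha(v)v+\ip{t,v}v,\label{e:A}\\
[a,\alpha(v)]-\alpha(av)=d(\beta(a),v).\label{e:B}
\end{gather}
For $w\in T$ the element $y+w$ is also admissible. It gives the same $T$, $\cc$ and $d$, and the cocycle $a\mapsto\beta(a)+aw$.
\end{lemma}

\begin{proof}
Take any $y$ with $f(y)=-2$, and put $h=[x,y]$, so that $[h,x]=2x$. Let $K=\ker f$, $C=\ker X$ and $N=XK$. The chain
\[
0\subset kx\subseteq N\subseteq C\subset K\subset\LL
\]
is stable under $\ad h$. By \eqref{e:premet} with $a=y$, the element $h$ acts as $1$ on $N/kx$. For $c\in C$ we have $X^2[y,c]=0$ and $[h,c]=X[y,c]\in N$, so $h$ acts as $0$ on $C/N$. The isomorphisms $X\colon K/C\to N$ and $X^2\colon\LL/K\to kx$ show that its eigenvalues on $K/C$ lie in $\{0,-1\}$, and that it acts as $-2$ on $\LL/K$.

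Hence the generalized eigenspaces $\LL^{(i)}$ of $\ad h$ form a $\ZZ/3$-grading. Replacing $y$ by its component in $\LL^{(-2)}$ does not change $h$, and makes $y$ admissible.

Put $T=N\cap\LL^{(1)}$ and $\cc=C\cap\LL^{(0)}$. Then $N=T\oplus kx$ and $C=\cc\oplus N$. Moreover, $h$ acts as $1$ on $T$ and as $0$ on $\cc$. Since $Xv^-=[h,v]=v$ and $Xh=x$, we obtain the decomposition of $\LL$.

The grading gives $[T,T]\subseteq kx$, $[\cc,T]\subseteq T$ and $[h,y]+2y\in T$. Applying $X$ shows that $[u,v^-]-\ip{u,v}h\in\cc$ and $[a,y]\in T$. This defines $\ip{\ ,\ }$, $t$, $d$ and $\beta$. Applying $\ad y$ to $[u,v]=\ip{u,v}x$ shows that $d$ is symmetric. The invariance of the form and the equivariance of $d$ follow by applying $\ad a$.

The formulas for $[h,v^-]$ and $[a,v^-]$ follow from $v^-=[y,v]$. They give $X[y,v^-]=\ip{t,v}x$, which defines $\alpha$. The last formula in \eqref{e:def} is the identity $[u^-,v^-]=[y,[u,v^-]]-[u,[y,v^-]]$, and its case $u=v$ is \eqref{e:A}.

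The Jacobi identities for the triples $(u,v,w^-)$, $(a,h,y)$, $(a,a',y)$ and $(a,y,v^-)$ give, respectively, \eqref{e:sts}, $at=0$, the cocycle condition, and \eqref{e:B}. The final assertion follows from $[x,y+w]=h$.
\end{proof}

By \eqref{e:sts} we have $d(v,u)v=d(v,v)u$. Hence, for $v\in T$, the operator $(\ad v)^2$ kills $h$, $T$ and $x$, and
\begin{equation}\label{e:sq}
\begin{gathered}
(\ad v)^2y=-d(v,v),\qquad(\ad v)^2a=-\ip{v,av}x,\\
(\ad v)^2u^-=-\ip{v,u}v-d(v,v)u .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:nondeg}
The algebra $\cc$ acts faithfully on $T$, and the form $\ip{\ ,\ }$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the action. The cocycle condition gives $\beta([Z,Z])=0$. So $[Z,Z]$ is a proper ideal of $\LL$, and it vanishes. For $z\in Z$ the image of $\ad z$ lies in $Z+T+kx$, which commutes with $z$. Thus $z$ is a sandwich, and $Z=0$.

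Suppose that the radical of the form contains a minimal non-zero $\cc$-submodule $W$. By \eqref{e:sts}, $d(W,T)T\subseteq W$. By \eqref{e:sq} and non-degeneracy, $d(w,w)\ne0$ for all $0\ne w\in W$. In particular, $\mm=d(W,W)$ is a non-zero ideal of $\cc$.

We claim that $\mm W=W$. Otherwise $\mm W=0$. Then the product of any two elements of $\mm$ vanishes on $T$, and $[\mm,\mm]=0$. Choose $a\in\mm$ and $u\in T$ with $au\ne0$. We get $0=(\ad a)^2d(u,u)=2d(au,au)$, although $0\neq au\in W$. This proves the claim.

The linearization of \eqref{e:A} is
\begin{equation}\label{e:Alin}
2\beta(d(u,v))=\alpha(u)v+\alpha(v)u+\ip{t,u}v+\ip{t,v}u .
\end{equation}
Taking $u,v\in W$ gives $\beta(\mm)\subseteq W$. Then \eqref{e:B} gives $\alpha(W)=\alpha(\mm W)\subseteq\mm$. Taking $u\in W$ and $v\in T$ in \eqref{e:Alin}, we now obtain $\beta(d(W,T))\subseteq W$. By these inclusions and the tables \eqref{e:basic} and \eqref{e:def}, the space $W^-\oplus d(W,T)\oplus W$ is an ideal of $\LL$. It is non-zero and does not contain $x$, a contradiction.
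\end{proof}

Thus either $T=0$ and $\LL\cong\mathfrak{sl}_2$, or $T$ is a symplectic triple system with a non-degenerate form, and $d(T,T)\subseteq\cc\subseteq\mathfrak{sp}(T)$. In the next two lemmas we assume that $T\neq0$.

\begin{lemma}\label{l:split}
The map $\alpha$ is determined by $t$ and $\beta$. Moreover, $\LL\cong\g(T)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $t=0$ and $\alpha=0$;
\item[(b)] $t=0$ and $\beta$ is a coboundary;
\item[(c)] $y$ is extremal.
\end{enumerate}
Every extremal element $y$ with $f(y)=-2$ is admissible.
\end{lemma}

\begin{proof}
The form $\ip{\alpha(u)v,w}$ is symmetric in $v,w$. If $\alpha(v)v=0$ for all $v$, it is also skew in $u,v$, and hence vanishes. Applied to a difference of two such maps, this shows that \eqref{e:A} determines $\alpha$.

In case (a), $\beta$ vanishes on $d(T,T)$ by \eqref{e:A}. Replacing $\cc$ by $d(T,T)$ in the decomposition of $\LL$ then gives an ideal isomorphic to $\g(T)$, which must be all of $\LL$. In case (b) we can change $y$ so that $\beta=0$. This keeps $t=0$, since $[h,w]=-2w$ for $w\in T$. Then $\alpha=0$, and (a) applies.

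If $y$ is extremal and $f(y)=-2$, then $[h,y]=f_y(x)y=-2y$. So $y$ is admissible and $t=0$. Also $\alpha(v)=(\ad y)^2v\in ky\cap\cc=0$, and (a) applies.
\end{proof}

\begin{lemma}\label{l:rank1}
Let $\dim T\ge4$. If $0\ne v\in T$ and $d(v,v)=0$, then $v$ is extremal in $\LL$.
\end{lemma}

\begin{proof}
By \eqref{e:sq} it suffices to show that $\ip{\cc v,v}=0$. Equivariance gives $d(\cc v,v)=0$. Suppose that $u\in\cc v$ and $\ip{u,v}\ne0$. Choose $z\ne0$ orthogonal to $u$ and $v$. Then \eqref{e:sts} gives
\[
d(z,v)u=\ip{u,v}z,\qquad d(z,u)v=\ip{v,u}z .
\]
The second equality shows that $z\in\cc v$, so $d(z,v)=0$. This contradicts the first.
\end{proof}

\section{Classification of non-degenerate algebras with an extremal element}\label{s:class}

We keep the assumptions and notation of \S\ref{s:ext}. Since $\dim\LL=3+2\dim T+\dim\cc$, Lemma~\ref{l:nondeg} shows that $\dim T\ge4$ if and only if $\dim\LL>10$.

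\begin{theorem}\label{t:large}
If $\dim\LL>10$, then $\LL$ is of Chevalley type or $\LL\cong\Br$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:brown} it suffices to find $x$ and $y$ for which $\LL\cong\g(T)$.

Assume first that $\g(T)$ has type $C_{r+1}$, $r\ge2$, for some choice of $x$ and $y$. Then $\cc=d(T,T)=\mathfrak{sp}(T)$, and $\cc t=0$ gives $t=0$. The diagonal Cartan subalgebra $\mathfrak h$ of $\cc$ has the non-zero weights $\pm\epsilon_i$ on $T$. After subtracting a coboundary we may therefore assume that $\beta(\mathfrak h)=0$, so that $\beta$ is $\mathfrak h$-equivariant. The short roots $\pm\epsilon_i\pm\epsilon_j$ are not weights of $\mathfrak h$ on $T$, so $\beta$ kills the short root vectors. Together with $\mathfrak h$ these generate $\cc$. Hence $\beta=0$, and Lemma~\ref{l:split}(b) applies.

Assume now that type $C$ never occurs. In every other case of Theorem~\ref{t:brown}, including $\mathfrak{so}_7\subseteq\Br$, the highest root is a sum of two long roots. The corresponding root vectors $v,v'\in T$ satisfy $\ip{v,v'}\ne0$ and $d(v,v)=d(v',v')=0$. By Lemma~\ref{l:rank1} they are extremal in $\LL$. Thus every extremal element of $\LL$ is a bracket of two extremal elements.

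Let $\mathcal E$ consist of the extremal elements of $\LL$ and $0$. It is a Zariski closed cone. Suppose that $f_x(z)=0$ for all non-zero $x,z\in\mathcal E$. Then $z+s[x,z]=\exp(s\ad x)z$ lies in $\mathcal E$ for all $s\in k$, so $[x,z]\in\mathcal E$. Hence $\mathcal E$ is a set of ad-nilpotent elements closed under brackets. By Jacobson's theorem on weakly closed sets \cite[Ch.~II]{Jac}, it spans a nilpotent subalgebra $M\ne0$. But $M=[M,M]$ by the previous paragraph, a contradiction.

So there are extremal elements $x,y$ with $f_x(y)=-2$, and Lemma~\ref{l:split}(c) applies.
\end{proof}

It remains to treat $\dim T=2$. In this case
\begin{equation}\label{e:two}
\ip{u,v}w+\ip{v,w}u+\ip{w,u}v=0\qquad(u,v,w\in T).
\end{equation}
For $w\in T$ define $\beta_w\colon\mathfrak{sl}(T)\to T$ by $\beta_w(c)=\ip{w,cw}w$.

\begin{lemma}\label{l:H1}
Let $\dim T=2$. Every class in $H^1(\mathfrak{sl}(T),T)$ is represented by some $\beta_w$.
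\end{lemma}

\begin{proof}
By \eqref{e:two}, both $c\beta_w(c')-c'\beta_w(c)$ and $\beta_w([c,c'])$ equal $\ip{cw,c'w}w$. So $\beta_w$ is a cocycle.

Choose a basis $a,b$ of $T$, and put $e_a=\ip{a,\cdot\,}a$ and $e_b=\ip{b,\cdot\,}b$. Modulo coboundaries, a cocycle $\beta$ vanishes on the diagonal Cartan subalgebra. Comparing weights then gives $\beta(e_a)\in kb$ and $\beta(e_b)\in ka$. Hence the class of $\beta$ is determined by the scalars $\ip{a,\beta(e_a)}$ and $\ip{b,\beta(e_b)}$, which vanish on coboundaries. For $\beta_w$ they are $-\ip{a,w}^3$ and $-\ip{b,w}^3$, and these take all values.
\end{proof}

\begin{construction}\label{c:sharp}
Let $\varepsilon\ne0$ and $w\in T$. Denote by $L(\varepsilon,w)$ the algebra given by \eqref{e:basic} and \eqref{e:def} with
\[
\cc=\mathfrak{sl}(T),\qquad d(v,v)u=\varepsilon\ip{v,u}v,\qquad t=0,\qquad\beta=\beta_w,
\]
and with $\alpha$ defined by \eqref{e:A}. Such an $\alpha$ exists, because sending $\alpha$ to the quadratic map $v\mapsto\alpha(v)v$ is an injection between $6$-dimensional spaces. The group $\mathrm{SL}(T)$ permutes the non-zero vectors $w$ transitively. We put $L^\sharp=L(1,w)$ for any $w\ne0$.
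\end{construction}

The next proof uses the squaring cocycle of a derivation, which goes back to \cite{Ger}.

\begin{lemma}\label{l:sharp}
All $L(\varepsilon,w)$ are Lie algebras. If $\varepsilon\ne1$, then $L(\varepsilon,w)\cong L(\varepsilon)$.
\end{lemma}

\begin{proof}
In $L(\varepsilon)$ put $\Delta=\ad w$. By \eqref{e:sq}, $\Delta^3=0$. Let $g=1+\Delta+\frac12\Delta^2$, and define a new Lie bracket by $[p,q]'=g^{-1}[gp,gq]$. Expanding gives
\[
[p,q]'=[p,q]+S(p,q),\qquad 2S(p,q)=[\Delta p,\Delta^2q]+[\Delta^2p,\Delta q].
\]
The map $S$ has degree $3$. Since $\Delta^2y=-d(w,w)$ commutes with $w$ and $x$, we have $S(h,y)=0$ and $S(T,y)=0$. So the new bracket satisfies \eqref{e:basic}, and $y$ is admissible for it with $t=0$. For $c\in\cc$,
\[
2S(c,y)=[cw,d(w,w)]+\ip{w,cw}[x,w^-]=(1-\varepsilon)\beta_w(c).
\]
By Lemmas~\ref{l:table} and~\ref{l:split}, the new algebra is $L(\varepsilon,\lambda w)$, where $2\lambda^3=1-\varepsilon$. This proves both claims for $\varepsilon\neq1$. The structure constants of $L(\varepsilon,w)$ are polynomials in $\varepsilon$, so the Lie identities hold for $\varepsilon=1$ as well.
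\end{proof}

\begin{theorem}\label{t:small}
If $\dim\LL\le10$, then $\LL$ is isomorphic to $\mathfrak{sl}_2$, $\mathfrak{psl}_3$, some $L(\varepsilon)$, or $L^\sharp$.
\end{theorem}

\begin{proof}
We may assume that $\dim T=2$.

{\bf Case $d=0$.} By \eqref{e:A}, $\alpha(v)v=-\ip{t,v}v$. If $t\ne0$, then $\cc t=0$ implies $\cc T\subseteq kt$, and any $v\notin kt$ gives a contradiction. So $t=0$ and $\alpha=0$. By Lemma~\ref{l:split}, $\LL\cong\g(T)=\mathfrak{psl}_3$.

{\bf Case $d\ne0$, $\cc=\mathfrak{sl}(T)$.} Here $t=0$. By Schur's lemma, $d(v,v)u=\varepsilon\ip{v,u}v$ for some $\varepsilon\ne0$. By Lemma~\ref{l:H1} we may choose $y$ so that $\beta=\beta_w$. Then $\LL\cong L(\varepsilon,w)$, which is $L(\varepsilon)$ or $L^\sharp$ by Lemma~\ref{l:sharp}.

{\bf Case $d\ne0$, $\cc\ne\mathfrak{sl}(T)$.} We show that this case does not occur. By \eqref{e:sts} and \eqref{e:two}, the $\cc$-invariant form $q(u,v,w,z)=\ip{d(u,v)w,z}$ is totally symmetric.

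Suppose that $\cc$ contains a non-zero semisimple element, with eigenvectors $a,b$. Invariance shows that $q(a,a,b,b)$ is the only non-zero value of $q$ on basis vectors. Then $d(a,a)$ and $d(b,b)$ are non-zero opposite root vectors, and they generate $\mathfrak{sl}(T)$. This contradiction shows that $\cc$ consists of nilpotent elements, so $\dim\cc=1$.

Choose a basis $a,b$ with $\cc b=0$ and $\ip{b,a}=1$. Then $d(b,T)=0$. Rescaling the basis, we may assume that $e=d(a,a)$ satisfies $ea=b$. Changing $y$, we may also assume that $\beta(e)=\lambda^3a$ for some $\lambda\in k$. Put
\[
z=e+\lambda b-\lambda^2x .
\]
This element commutes with $e$, $b$ and $x$. Lemma~\ref{l:table} gives
\begin{gather*}
[z,a]=b+\lambda x,\qquad[z,h]=-\lambda(b+\lambda x),\qquad[z,b^-]=-\lambda^2(b+\lambda x),\\
[z,a^-]=b^-+\lambda h-\lambda^2a,\qquad[z,y]=-\lambda\,(b^-+\lambda h-\lambda^2a).
\end{gather*}
Since $[z,\,b^-+\lambda h-\lambda^2a]=-3\lambda^2(b+\lambda x)=0$, the element $z$ is a non-zero sandwich. This contradicts non-degeneracy.
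\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication $(2)\Rightarrow(3)$ is trivial, and the grading torus gives $(3)\Rightarrow(4)$. Lemma~\ref{l:aut} gives $(4)\Rightarrow(5)$, and Theorem~\ref{t:inner} gives $(5)\Rightarrow(6)$. Theorems~\ref{t:large} and~\ref{t:small} give $(6)\Rightarrow(1)$.

We prove $(1)\Rightarrow(2)$. The algebra $\mathfrak{sl}_2$ is $3$-graded, and all other algebras in (1), except $L^\sharp$, have the form $\g(T)$. For $L^\sharp=L(1,w)$, give $w$ weight $-1$ and a complementary vector of $T$ weight $1$. Extend the weights to $\cc$ and $T^-$, and give $x,h,y$ weight $0$. The terms of \eqref{e:def} involving $\alpha$ or $\beta$ have weight $-3$, and they have degree $3$ in the grading of Construction~\ref{c:gT}. So degree plus weight is a non-trivial grading of $L^\sharp$, with values in $\{0,\pm2\}$.

It remains to check that the listed algebras are simple and non-degenerate. This is clear for $\mathfrak{sl}_2$. The algebras $\g(T)$ in the list are simple. By \eqref{e:sq} they have no non-zero sandwiches of degree $1$, and $x$ is not a sandwich. By symmetry the same holds in degrees $-1$ and $-2$.

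The sandwiches form a closed cone invariant under all automorphisms. If this cone is non-zero, then every connected solvable group of automorphisms fixes a line in it. For algebras of Chevalley type and for $\Br$, take a Borel subgroup of the corresponding simple group. Its fixed lines are highest weight lines, which have degree $1$ or $2$. For $L(\varepsilon)$ take the grading torus. A sandwich $\mu h+c$ of degree $0$ has $\mu=0$, as one sees by acting on $x$, and then $c=0$ because $\mathfrak{sl}_2$ is non-degenerate.

Finally, $L^\sharp$ has a filtration whose associated graded algebra is $L(1)$. Passing to leading terms shows that $L^\sharp$ is simple and non-degenerate.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:dich} and~\ref{c:jordan}]
Let $a$ be a sandwich and $z$ any element, and put $A=\ad a$ and $Z=\ad z$. Expanding $\ad(A^2z)=0$ gives $AZA=0$. Hence
\begin{equation}\label{e:sand}
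(\ad[a,z])^2=-AZ^2A=-A\,\ad(Z^2a).
\end{equation}
In particular, a bracket of two sandwiches is a sandwich. By Jacobson's theorem the sandwiches span a nilpotent subalgebra. Corollary~\ref{c:dich} now follows from Theorem~\ref{t:main}.

For Corollary~\ref{c:jordan}, realize the pair in a $3$-graded algebra $\LL$ such that $\LL_0=[\LL_1,\LL_{-1}]$ acts faithfully on $\LL_1\oplus\LL_{-1}$. Then $\LL$ has no non-zero proper graded ideals. Passing to leading terms shows that $\LL$ is simple, and that if it has a non-zero sandwich, then it has a non-zero homogeneous one, say $a$.

By hypothesis $a\in\LL_0$. Choose $z\in\LL_{\pm1}$ with $[a,z]\ne0$. Since $Z^2a\in\LL_{\pm2}=0$, formula \eqref{e:sand} shows that $[a,z]\in\LL_{\pm1}$ is a sandwich, contrary to the hypothesis. So $\LL$ is non-degenerate, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
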